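\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage[hmargin=0.12\paperwidth,vmargin=0.19\paperwidth]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sign}{sgn}
\newcommand{\MeijerG}[7]{G^{#1,#2}_{#3,#4}\Big(\begin{matrix}#5\\#6\end{matrix}\,\Big\vert\,#7\Big)}

\title{\Large\bfseries Real eigenvalue probabilities for products of real Gaussian matrices\\
from a signed count of invariant planes}
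\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Forrester and Ipsen expressed the probability that a product of independent real Gaussian
matrices has exactly $k$ real eigenvalues through a determinant of Meijer $G$-functions. Their
derivation passes through the joint eigenvalue density, a Pfaffian integration formula and a
family of skew-orthogonal polynomials. We give a short, self-contained proof, for every matrix
size and every number of factors, which needs none of the three. Counted with signs, a generic
real $N\times N$ matrix has $\lfloor N/2\rfloor$ invariant planes, however many of its
eigenvalues are real. The signs cancel the absolute value in a Jacobian, and the problem is
thereby reduced to two elementary averages over $2\times2$ matrices. The same count gives the
density of the real eigenvalues.
\end{abstract}

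\section{Introduction}

The spectrum of a real matrix is made up of real eigenvalues and complex conjugate pairs, and
when the matrix is random one would like to know the law of the number of each. The classical
example is the real Ginibre matrix, whose $N\times N$ entries are independent standard Gaussians.
Edelman, Kostlan and Shub~\cite{EKS94} found the mean number of real eigenvalues. The joint
eigenvalue probability density function (PDF) is due to Lehmann and Sommers~\cite{LS91} and to
Edelman~\cite{Ed97}, who deduced that the whole spectrum is real with probability
$2^{-N(N-1)/4}$. Closed formulas for the remaining probabilities were obtained by Akemann and
Kanzieper~\cite{AK07}.

A problem in quantum entanglement led Lakshminarayan~\cite{La13} to pose the same question for
the product
\begin{equation}\label{product}
P_m=X_1\cdots X_m
\end{equation}
of independent $N\times N$ real Ginibre matrices. Let $p_{N,k}^{P_m}$ be the probability that
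$P_m$ has exactly $k$ real eigenvalues; it vanishes unless $k$ and $N$ have the same parity.
Forrester~\cite{Fo14} evaluated $p_{N,N}^{P_m}$ and showed that it tends to one as $m\to\infty$.
The case of general $k$ was settled by Forrester and Ipsen~\cite{FI16}. Their answer involves,
for $j,l\geq1$, the Meijer $G$-function values
\begin{equation}\label{ajl}
a_{j,l}=\MeijerG{m+1}{m}{m+1}{m+1}{\frac32-j,\dots,\frac32-j,1}{0,l,\dots,l}{1}
=\frac1{2\pi i}\int_{-\frac14-i\infty}^{-\frac14+i\infty}
\Gamma(j-\tfrac12+s)^m\,\Gamma(l-s)^m\,\frac{ds}{-s},
\end{equation}
together with $a_{j,0}=0$ and $\tilde a_j=\Gamma(j-\frac12)^m$. Our purpose is to give a simpler
proof of their theorem.

\begin{thm}[Forrester and Ipsen]\label{T1}
Let $m,N\geq1$, and put
\begin{equation}\label{bjl}
b_{j,l}(\zeta)=(\zeta-1)\big(a_{j,l}-(l-1)^m a_{j,l-1}\big)
+\big(\Gamma(j-\tfrac12)\Gamma(j)\big)^m\delta_{j,l}.
\end{equation}
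If $N$ is even, then
\begin{equation}\label{even}
\sum_{k=0}^{N/2}p_{N,2k}^{P_m}\,\zeta^k
=\Big(\prod_{j=1}^N\frac1{\Gamma(j/2)}\Big)^m\det\big[b_{j,l}(\zeta)\big]_{j,l=1,\dots,N/2}.
\end{equation}
If $N$ is odd, then
\begin{equation}\label{odd}
\sum_{k=0}^{(N-1)/2}p_{N,2k+1}^{P_m}\,\zeta^k
=\Big(\prod_{j=1}^N\frac1{\Gamma(j/2)}\Big)^m
\det\Big[\,[b_{j,l}(\zeta)]_{l=1,\dots,(N-1)/2}\quad\tilde a_j\,\Big]_{j=1,\dots,(N+1)/2}.
\end{equation}
\end{thm}

This is \cite[Theorem~1]{FI16} with one misprint removed. In the arXiv version the coefficient
of $a_{j,l-1}$ is printed as $2^{-2}(2(l-1))^m$, where $2^{-m}(2(l-1))^m=(l-1)^m$ is required.
The two agree for $m=2$, while for $m=1$ the printed one leads to a negative probability
(Remark~\ref{R:check}). The diagonal term of~\eqref{bjl} equals the one given there,
$2^{-(2j-1/2)m}(2\sqrt{2\pi}\,\Gamma(2j-1))^m$, by the duplication formula.

The proof in~\cite{FI16} has four stages. A generalised real Schur
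decomposition~\cite{IK14,Ip15} and a further change of variables in each $2\times2$ block give the
joint PDF for every $k$, with a weight for the complex eigenvalues that is a matrix integral.
Sinclair's method~\cite{Si07} turns the integrals of this PDF into Pfaffians. The complex weight
is then eliminated by skew-orthogonal polynomials, found from the matrix averages of Akemann,
Kieburg and Phillips~\cite{AKP10}. Lastly, an integral from~\cite{Fo14} supplies the Meijer
$G$-functions. The later work known to us either follows this route, as \cite{FIK17} does for
truncated orthogonal matrices, or starts from the resulting formulas~\cite{Si17,LMS21}.

We never compute the joint PDF. We split off one invariant plane of $P_m$, and sum over all the
ways of doing so, each weighted by the sign of its Jacobian. These signs add up to
$\lfloor N/2\rfloor$ whatever the spectrum is (Lemma~\ref{L:signs}). It follows that an average
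over $P_m$ equals an average over \emph{independent, unconstrained} $2\times2$ products against
a \emph{polynomial} weight (Proposition~\ref{P:blocks}). The generating function is then a
determinant of $2\times2$ averages, and the part of these for which skew-orthogonal polynomials
were needed is the trace of an operator of rank at most one. The determinant is unitriangular
at $\zeta=1$, so no $N$-dependent normalisation has to be calculated. Beyond linear algebra we
use only the change of variables formula and Mellin inversion.

Several of the ingredients have precedents. The closest is the treatment of $m=1$ by Sommers and
Wieczorek~\cite{SW08}, who use $2\times2$ blocks throughout and expand the Vandermonde determinant
in anticommuting variables; they order the eigenvalues, pass to the joint PDF and integrate over
alternate variables. For products, $2\times2$ blocks appear in~\cite{IK14,Ip15}, and our
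Lemma~\ref{L:jacobian} is a two-block case of the decomposition used there, which we prove
afresh. Tribe and Zaboronski~\cite{TZ23} cancel the absolute value in the Jacobian for a real
eigenvector against the sign of a characteristic polynomial. Armentano, Chinta, Sahi and
Shub~\cite{ACSS22} integrate over invariant subspaces and discard the absolute value to obtain an
inequality. The polynomial averages in Lemma~\ref{L:two} are two-variable Schur function
averages, of the kind computed in~\cite{SK09,FR09}. What we add is the use of the signed count
to obtain an exact identity in which the sectors with different $k$ are never separated.

The count also yields the other result announced in~\cite{FI16}, which concerns the density
$\rho^r_{(1)}$ of the real eigenvalues near the origin.

\begin{thm}[Forrester and Ipsen]\label{T2}
Let $(2\pi)^{-m/2}w_r$ be the PDF of a product of $m$ independent standard Gaussian variables.
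For $x\neq0$,
\begin{equation}\label{local}
\lim_{N\to\infty}\rho^r_{(1)}(x)=\frac1{(2\sqrt{2\pi})^m}\int_{-\infty}^\infty
|x-v|\,w_r(x)w_r(v)\sum_{j=0}^\infty\frac{(xv)^j}{(j!)^m}\,dv.
\end{equation}
\end{thm}

In \cite[Theorem~2]{FI16} the series is written as a Meijer $G$-function. The prefactor is
missing from the arXiv version; for $m=1$ it is needed to produce the known value $1/\sqrt{2\pi}$.

Section~\ref{S:reduction} carries out the reduction to $2\times2$ matrices, and
section~\ref{S:proof} evaluates the $2\times2$ averages and completes the proof of
Theorem~\ref{T1}. The two remaining sections are supplements: section~\ref{S:density} proves
Theorem~\ref{T2}, and section~\ref{S:rect} treats rectangular factors.

\section{Reduction to $2\times2$ matrices}\label{S:reduction}

We fix $m$, write $P=P_m$, and call a matrix with the law of~\eqref{product} a \emph{Gaussian
product} of size $N$. Almost surely it is invertible and has distinct eigenvalues. Its invariant
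lines in $\R^N$ then correspond to the real eigenvalues, and its invariant planes to the
conjugate pairs and the unordered pairs of real eigenvalues. For an invariant subspace $V$, let
$P_V$ and $P_{/V}$ be the maps induced on $V$ and on $\R^N/V$.

A function of one or more square matrices will be called \emph{spectral} if it is a measurable
function, of at most polynomial growth, of the coefficients of their characteristic polynomials.
An example is the resultant
\[
R(A,C)=\prod_{\alpha,\gamma}(\gamma-\alpha),
\]
where $\alpha$ runs over the eigenvalues of $A$ and $\gamma$ over those of $C$.

\begin{lemma}\label{L:jacobian}
Let $1\leq d<N$, and let $A$ and $C$ be independent Gaussian products of sizes $d$ and $N-d$.
There is a constant $c_{N,d}>0$ such that, for every spectral function $\phi$,
\begin{equation}\label{jacobian}
\E\sum_{V}\phi(P_V,P_{/V})=c_{N,d}\,\E\big[\phi(A,C)\,|R(A,C)|\big],
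\end{equation}
the sum being over the $d$-dimensional invariant subspaces of $P$. Moreover
$c_{2,1}=(\pi/2)^{m/2}$.
\end{lemma}

\begin{proof}
Let $\Gr$ be the Grassmannian of $d$-dimensional subspaces. Choose, piecewise smoothly in
$V\in\Gr$, an orthogonal matrix $Q(V)$ whose first $d$ columns span $V$. Given
$V_1,\dots,V_m\in\Gr$, put $Q_l=Q(V_l)$, with indices read modulo $m$. The matrices satisfying
$X_lV_{l+1}\subset V_l$ are
\begin{equation}\label{param}
X_l=Q_lT_lQ_{l+1}^T,\qquad T_l=\begin{bmatrix}A_l&B_l\\0&C_l\end{bmatrix},\qquad l=1,\dots,m.
\end{equation}
For invertible $X_1,\dots,X_m$, the solutions $(V_l,T_l)_l$ of~\eqref{param} correspond
bijectively to the invariant subspaces $V=V_1$ of $P$. As $Q_1^TPQ_1=T_1\cdots T_m$, the maps
$P_V$ and $P_{/V}$ have matrices $A=A_1\cdots A_m$ and $C=C_1\cdots C_m$.

To find the Jacobian of~\eqref{param}, put $\Omega_l=Q_l^TdQ_l$. The entries of its lower left
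block $\omega_l$ multiply to the invariant volume element of $\Gr$, and
\[
Q_l^T\,dX_l\,Q_{l+1}=dT_l+\Omega_lT_l-T_l\Omega_{l+1}.
\]
The differentials $dT_l$ fill the three other blocks, so the Jacobian is the determinant of the
linear map given by the lower left blocks, $(\omega_l)_l\mapsto(\omega_lA_l-C_l\omega_{l+1})_l$.
Factoring out the right multiplications by the $A_l$ contributes $(\det A)^{N-d}$. It leaves the
map $(\omega_l)_l\mapsto(\omega_l-K_l\omega_{l+1})_l$ with $K_l\omega=C_l\omega A_l^{-1}$, whose
determinant is $\det(I-K_1\cdots K_m)$ by block elimination. Now
$K_1\cdots K_m\omega=C\omega A^{-1}$ has the eigenvalues $\gamma/\alpha$. The Jacobian is
therefore
\[
(\det A)^{N-d}\prod_{\alpha,\gamma}(1-\gamma/\alpha)=\pm R(A,C).
\]

Since $\tr X_lX_l^T=\tr T_lT_l^T$, the Gaussian PDF of $X_l$ is $(2\pi)^{-d(N-d)/2}$ times the
standard Gaussian PDF of $(A_l,B_l,C_l)$. The change of variables formula, with preimages counted
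according to their number, gives~\eqref{jacobian} with
$c_{N,d}=((2\pi)^{-d(N-d)/2}\operatorname{vol}\Gr)^m$. For lines in the plane,
$\operatorname{vol}\Gr=\pi$.
\end{proof}

The absolute value in~\eqref{jacobian} is removed by the following count.

\begin{lemma}\label{L:signs}
Let $P$ be a real $N\times N$ matrix with distinct eigenvalues, $N\geq3$. Summing over its
invariant planes,
\[
\sum_V\sign R(P_V,P_{/V})=\lfloor N/2\rfloor.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1<\dots<\lambda_k$ be the real eigenvalues, and let $z,w$ be the eigenvalues of
$P_V$. Then $R(P_V,P_{/V})$ is the product of $(\gamma-z)(\gamma-w)$ over the other eigenvalues
$\gamma$. A conjugate pair of values of $\gamma$ contributes a positive factor. A real $\gamma$
contributes a negative factor exactly when $z,w$ are real and $\gamma$ lies between them. So each
of the $(N-k)/2$ conjugate pairs $\{z,w\}$ has sign $+1$, and $\{\lambda_i,\lambda_j\}$ with
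$i<j$ has sign $(-1)^{j-i-1}$. The sum of the latter over $i<j$ is $1$ for even $j$ and $0$ for
odd $j$. The total is $(N-k)/2+\lfloor k/2\rfloor=\lfloor N/2\rfloor$.
\end{proof}

The number $\lfloor N/2\rfloor$ is the Euler characteristic of the Grassmannian of planes, and
the lemma can be read as the Poincar\'e--Hopf theorem for the flow $V\mapsto e^{tP}V$. The
alternating sum in its proof is the one behind de Bruijn's Pfaffian of signs~\cite{dB55}.

From now on $n=\lfloor N/2\rfloor$ and $n'=\lceil N/2\rceil$.

\begin{prop}\label{P:blocks}
Let $G_1,\dots,G_{n'}$ be independent Gaussian products, of size $2$ except that $G_{n'}$ has
size $1$ when $N$ is odd. There is a constant $c_N>0$ such that, for every spectral function
$\Phi$,
\begin{equation}\label{blocks}
\E\,\Phi(P)=c_N\,\E\Big[\Phi(G_1\oplus\dots\oplus G_{n'})\prod_{i<j}R(G_i,G_j)\Big].
\end{equation}
\end{prop}

\begin{proof}
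There is nothing to prove for $N\leq2$. For $N\geq3$ take $d=2$ and
$\phi(A,C)=\Phi(A\oplus C)\sign R(A,C)$ in Lemma~\ref{L:jacobian}. We have
$\Phi(P_V\oplus P_{/V})=\Phi(P)$ for every $V$, so Lemma~\ref{L:signs} gives
\[
n\,\E\,\Phi(P)=c_{N,2}\,\E\big[\Phi(A\oplus C)R(A,C)\big].
\]
For fixed $A=G_1$ the expression in brackets is a spectral function of $C$, which has size $N-2$.
Apply induction to it, and use $R(A,C'\oplus C'')=R(A,C')R(A,C'')$.
\end{proof}

\section{Averages over $2\times2$ matrices and proof of Theorem~\ref{T1}}\label{S:proof}

For a real matrix $M$ with $k$ real eigenvalues, put $\kappa(M)=\lfloor k/2\rfloor$. The left-hand
sides of \eqref{even} and~\eqref{odd} are both $\E\,\zeta^{\kappa(P)}$.

\subsection{Averages over $2\times2$ matrices}

Let $\xi,\eta$ be independent Gaussian products of size $1$, and define
\begin{equation}\label{q}
\mu_a=\E|\xi|^a=\Big(\frac{2^{a/2}}{\sqrt\pi}\,\Gamma\Big(\frac{a+1}2\Big)\Big)^m,\qquad
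q_{j,l}=\frac{\E\big[|\xi|^{2j-2}|\eta|^{2l-1}\one_{|\xi|<|\eta|}\big]}{\mu_{2j-2}\,\mu_{2l-1}}.
\end{equation}
Note that $c_{2,1}=1/\mu_1$. For a $2\times2$ matrix $G$ with eigenvalues $z,w$, and integers
$a,b\geq0$, let
\[
\sigma_{a,b}(G)=\frac{z^aw^b-z^bw^a}{w-z}.
\]
This is a polynomial in $\tr G$ and $\det G$, and it is antisymmetric in $a,b$.

\begin{lemma}\label{L:two}
Let $G$ be a Gaussian product of size $2$. Then $\E[\zeta^{\kappa(G)}\sigma_{a,b}(G)]=0$ if $a$
and $b$ have the same parity, while for $a=2j-2$ and $b=2l-1$,
\begin{equation}\label{two}
\E\big[\zeta^{\kappa(G)}\sigma_{a,b}(G)\big]
=\frac{\mu_a\mu_b}{\mu_1}\big(\one_{j\leq l}+(\zeta-1)q_{j,l}\big).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $G\mapsto-G$ preserves $\kappa$ and the law of $G$, and multiplies
$\sigma_{a,b}$ by $(-1)^{a+b-1}$. This proves the first claim. For the second, write
$\zeta^{\kappa(G)}=1+(\zeta-1)\kappa(G)$ and take the two terms in turn.

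Put $t=\min(a,b)$ and $r=|b-a|-1$, which is even. Then
\[
\sigma_{a,b}(G)=\sign(b-a)\,(\det G)^t\,(z^r+z^{r-1}w+\dots+w^r),
\]
and the last factor is the trace of the map $p(x)\mapsto p(Gx)$ on homogeneous polynomials of
degree $r$ in $x\in\R^2$. By independence of the factors of $G$,
\[
\E\,\sigma_{a,b}(G)=\sign(b-a)\tr L^m,\qquad (Lp)(x)=\E\big[(\det X)^t\,p(Xx)\big],
\]
where $X$ is a single $2\times2$ Ginibre matrix. For orthogonal $O$ the matrix $XO$ has the law
of $X$, whence $(Lp)(Ox)=(\det O)^t(Lp)(x)$. If $a>b$ then $t$ is odd, and taking for $O$ a
reflection that fixes $x$ shows that $L=0$. If $a<b$ then $t=a$ is even, so $Lp$ is rotation
invariant and hence a multiple of $|x|^r$. Thus $\tr L^m=\theta^m$, where
$L|x|^r=\theta|x|^r$. Let $u$ be the first column of $X$. Then $|\det X|=|u|\,|g|$, where $g$, the
component of the second column normal to $u$, is a standard Gaussian independent of $u$. Since
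$|u|$ has PDF $ye^{-y^2/2}$ on $y>0$,
\[
\theta=\E\big[|\det X|^a|u|^r\big]=\E|g|^a\,\E|u|^{b-1}=\frac{\E|g|^a\,\E|g|^b}{\E|g|}.
\]
Therefore $\E\,\sigma_{a,b}(G)=\one_{j\leq l}\,\mu_a\mu_b/\mu_1$.

Next, $G$ has $2\kappa(G)$ invariant lines. Lemma~\ref{L:jacobian} with $N=2$, $d=1$ and
$\phi(x,y)=\sigma_{a,b}(x\oplus y)$ gives
\[
2\,\E\big[\kappa(G)\sigma_{a,b}(G)\big]
=\frac1{\mu_1}\E\big[(\xi^a\eta^b-\xi^b\eta^a)\sign(\eta-\xi)\big]
=\frac2{\mu_1}\E\big[\xi^a\eta^b\sign(\eta-\xi)\big].
\]
As $b$ is odd, averaging over the sign of $\eta$ turns $\eta^b\sign(\eta-\xi)$ into
$|\eta|^b\one_{|\xi|<|\eta|}$. Hence $\E[\kappa(G)\sigma_{a,b}(G)]=q_{j,l}\,\mu_a\mu_b/\mu_1$.
\end{proof}

\subsection{The generating function}

Both parities of $N$ are covered by a single formula.

\begin{prop}\label{P:det}
We have
\begin{equation}\label{det}
\E\,\zeta^{\kappa(P)}=\det[D_{j,l}]_{j,l=1,\dots,n'},\qquad
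D_{j,l}=\one_{j\leq l}+(\zeta-1)\,q_{j,l}\,\one_{l\leq n}.
\end{equation}
\end{prop}

\begin{proof}
We work in the exterior algebra of $\C^N$, with basis $e_0,\dots,e_{N-1}$ and
$e=e_0\wedge\dots\wedge e_{N-1}$. Put $v(z)=\sum_az^ae_a$ and
\[
\sigma(G)=\frac{v(z)\wedge v(w)}{w-z}=\sum_{a<b}\sigma_{a,b}(G)\,e_a\wedge e_b.
\]
Below, a factor in braces is present only for odd $N$. The Vandermonde identity reads
$v(z_1)\wedge\dots\wedge v(z_N)=\prod_{i<j}(z_j-z_i)\,e$. Apply it to the eigenvalues of
$G_1,\dots,G_{n'}$, and divide by the differences within each block, to get
\[
\prod_{i<j}R(G_i,G_j)\,e=\sigma(G_1)\wedge\dots\wedge\sigma(G_n)\,\{\wedge\,v(G_{n+1})\}.
\]
Also $\kappa(G_1\oplus\dots\oplus G_{n'})=\kappa(G_1)+\dots+\kappa(G_n)$. So
Proposition~\ref{P:blocks} and the independence of the blocks give
\begin{equation}\label{wedge}
\E\,\zeta^{\kappa(P)}\,e=c_N\,\big(\E[\zeta^{\kappa(G)}\sigma(G)]\big)^{\wedge n}\,\{\wedge\,\E\,v(\xi)\}.
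\end{equation}
Let $f_l=\sum_{j=1}^{n'}\mu_{2j-2}D_{j,l}\,e_{2j-2}$. Lemma~\ref{L:two} says that
\[
\E[\zeta^{\kappa(G)}\sigma(G)]=\sum_{l=1}^n\frac{\mu_{2l-1}}{\mu_1}\,f_l\wedge e_{2l-1},
\]
and for odd $N$ we have $\E\,v(\xi)=f_{n+1}$. The terms $f_l\wedge e_{2l-1}$ commute and have
square zero. Up to a factor independent of $\zeta$, the right-hand side of~\eqref{wedge} is thus
\[
f_1\wedge e_1\wedge f_2\wedge e_3\wedge\dots\wedge f_n\wedge e_{2n-1}\,\{\wedge\,f_{n+1}\}
=\det[\mu_{2j-2}D_{j,l}]\,e.
\]
This proves~\eqref{det} up to a constant factor. At $\zeta=1$ both sides of~\eqref{det} equal
$1$, the matrix being unitriangular, so the factor is $1$.
\end{proof}

It remains to rewrite~\eqref{det} in the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{T1}]
For $y>0$ let $q_{j,l}(y)$ be defined as in~\eqref{q}, with the indicator of $\xi^2<y\eta^2$. This
is continuous in $y$, and for $\operatorname{Re}s=-\frac14$ Fubini's theorem gives
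\[
\int_0^\infty q_{j,l}(y)\,y^{s-1}\,dy
=\frac1{-s}\,\frac{\mu_{2j-2+2s}\,\mu_{2l-1-2s}}{\mu_{2j-2}\,\mu_{2l-1}}
=\frac1{-s}\Big(\frac{\Gamma(j-\frac12+s)\Gamma(l-s)}{\Gamma(j-\frac12)\Gamma(l)}\Big)^m.
\]
The right-hand side is integrable along this line. Mellin inversion at $y=1$ and~\eqref{ajl} show
that
\[
a_{j,l}=\big(\Gamma(j-\tfrac12)\Gamma(l)\big)^m\,q_{j,l}.
\]

In~\eqref{det}, subtract column $l-1$ from column $l$ for $l=n,n-1,\dots,2$. The entries with
$l\leq n$ become $\delta_{j,l}+(\zeta-1)(q_{j,l}-q_{j,l-1})$, where $q_{j,0}=0$. Now multiply row
$j$ by $\Gamma(j-\frac12)^m$ for $j\leq n'$, and column $l$ by $\Gamma(l)^m$ for $l\leq n$. These
entries become $b_{j,l}(\zeta)$, and for odd $N$ the last column, which consisted of ones, becomes
$[\tilde a_j]$. The determinant has been multiplied by $\prod_{j=1}^N\Gamma(j/2)^m$, which gives
\eqref{even} and~\eqref{odd}.
\end{proof}

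\begin{remark}\label{R:prob}
Let $Y_1,Y_2,\dots$ be independent, with $Y_i$ a product of $m$ independent chi variables having
$i$ degrees of freedom. Weighting the law of $|\xi|$ by $|\xi|^{i-1}$ produces that of $Y_i$, so
\[
q_{j,l}=\Pr(Y_{2j-1}<Y_{2l}).
\]
The mean logarithm of a chi variable increases strictly with $i$. By the law of large numbers,
$q_{j,l}\to\one_{j\leq l}$ as $m\to\infty$, and \eqref{det} tends to $\zeta^n$. This recovers the
limit $p_{N,N}^{P_m}\to1$ of~\cite{Fo14}.
\end{remark}

\begin{remark}\label{R:check}
For $m=1$ one finds $q_{j,1}=2^{1/2-j}$ and $q_{j,2}=2^{1/2-j}(2j+3)/4$. With $N=4$ the
generating function is $1+\frac{11\sqrt2}{16}(\zeta-1)+\frac18(\zeta-1)^2$. Thus
$p_{4,0}^{P_1}=(18-11\sqrt2)/16\approx0.1527$, as in \cite[Table~1]{FI16}. The coefficient
$2^{-2}(2(l-1))^m$ would give $(18-13\sqrt2)/16$, which is negative.
\end{remark}

\section{Density of the real eigenvalues}\label{S:density}

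Here we stop after splitting off a single plane. What remains is an average of two characteristic
polynomials, which is known to govern the correlation kernel of real Ginibre
ensembles~\cite{APS09}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $N\geq3$, and let $C=C_1\cdots C_m$ be a Gaussian product of size $M$. Distinct minors of a
Ginibre matrix are orthogonal in $L^2$, as one sees by changing the sign of a row or column that
belongs to just one of them, and a minor of order $r$ has second moment $r!$. By the
Cauchy--Binet formula, the sum of the principal minors of $C$ of order $r$ consists of
$\binom Mr^m$ products of minors of $C_1,\dots,C_m$. All these products are orthogonal, for
equal or different $r$, so that
\begin{equation}\label{char}
\E\det(C-x)=(-x)^M,\qquad
\E\big[\det(C-x)\det(C-y)\big]=(M!)^m\sum_{j=0}^M\frac{(xy)^j}{(j!)^m}.
\end{equation}
Put $S_N(t)=\sum_{j=0}^{N-2}t^j/(j!)^m$. For a spectral function $F$ of a $2\times2$ matrix,
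Lemma~\ref{L:jacobian} with $d=2$ and \eqref{char} give
\begin{equation}\label{plane}
\E\sum_VF(P_V)\sign R(P_V,P_{/V})=c\,\E\big[F(G)S_N(\det G)\big],
\end{equation}
with $G$ a Gaussian product of size $2$ and $c$ independent of $F$. Now
$(\det G)^j=\sigma_{j,j+1}(G)$. By Lemma~\ref{L:two} its mean is $\mu_j\mu_{j+1}/\mu_1=(j!)^m$ for
even $j$, and $0$ for odd $j$. Taking $F=1$ and using Lemma~\ref{L:signs}, we find $n=cn$, so
$c=1$.

Let $h$ be bounded and measurable. Take $F(G)=h(z)+h(w)$ if the eigenvalues $z,w$ are real, and
$F(G)=0$ otherwise. By Lemma~\ref{L:jacobian} for $N=2$, the right-hand side of~\eqref{plane} is
$\mu_1^{-1}\E[h(\xi)|\xi-\eta|S_N(\xi\eta)]$. On the left, the signs found in the proof of
Lemma~\ref{L:signs} give $h(\lambda_i)$ the coefficient
\[
\sum_{j\neq i}(-1)^{|j-i|-1}=\one_{i\text{ even}}+\one_{k-i\text{ odd}}
=1-(-1)^{i-1}\one_{N\text{ odd}}.
\]
For the invariant line $V$ belonging to $\lambda_i$ we have $\sign R(P_V,P_{/V})=(-1)^{i-1}$.
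When $N$ is odd, Lemma~\ref{L:jacobian} with $d=1$ and \eqref{char} therefore give
$\E\sum_i(-1)^{i-1}h(\lambda_i)=c_{N,1}\E[h(\xi)\xi^{N-1}]$, and the choice $h=1$ shows that
$c_{N,1}=1/\mu_{N-1}$. Adding the two contributions, we obtain
$\E\sum_ih(\lambda_i)=\int h(x)\rho^r_{(1)}(x)\,dx$ with
\[
\rho^r_{(1)}(x)=\frac{w_r(x)}{(2\sqrt{2\pi})^m}\int_{-\infty}^\infty|x-v|\,w_r(v)S_N(xv)\,dv
+\one_{N\text{ odd}}\,\frac{x^{N-1}w_r(x)}{(2\pi)^{m/2}\mu_{N-1}}.
\]
By Stirling's formula $\mu_j^{1/j}$ is of order $j^{m/2}$. Hence the last term tends to zero, and
$\sum_j|x|^j(|x|\mu_j+\mu_{j+1})/(j!)^m$ is finite. Dominated convergence gives~\eqref{local}.
\end{proof}

\section{Rectangular matrices}\label{S:rect}

Suppose that $X_l$ is a standard Gaussian matrix of size $(N+\nu_{l-1})\times(N+\nu_l)$, with
$\nu_l\geq0$ and $\nu_0=\nu_m=0$. Ipsen and Kieburg~\cite{IK14} showed that $X_1\cdots X_m$ then
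has the law of a product of independent $N\times N$ matrices, the $l$-th having PDF proportional
to $|\det X|^{\nu_l}e^{-\frac12\tr XX^T}$. Let Gaussian products of every size now carry these
weights.

In~\eqref{param} we have $|\det X_l|=|\det A_l|\,|\det C_l|$, so Lemma~\ref{L:jacobian} and
Proposition~\ref{P:blocks} hold with new constants. With $g$ a standard Gaussian, a $2\times2$
Ginibre matrix satisfies $\E|\det X|^\nu=\E|g|^\nu\,\E|g|^{\nu+1}/\E|g|$. It follows that
\[
\mu_a=\prod_{l=1}^m\frac{\E|g|^{a+\nu_l}}{\E|g|^{\nu_l}},\qquad
c_{2,1}=\prod_{l=1}^m\frac{(\E|g|^{\nu_l})^2}{\E|g|\;\E|\det X|^{\nu_l}}=\frac1{\mu_1}.
\]
In the proof of Lemma~\ref{L:two}, $L^m$ becomes a product of $m$ operators. For $a>b$ they
vanish as before. For $a<b$ each has range spanned by $|x|^r$, and the eigenvalues
\[
\theta_l=\frac{\E|g|^{a+\nu_l}\,\E|g|^{b+\nu_l}}{\E|g|^{\nu_l}\,\E|g|^{1+\nu_l}}
\]
again multiply to $\mu_a\mu_b/\mu_1$. The rest of the argument is unchanged. Thus \eqref{det}
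holds for rectangular factors, with $q_{j,l}=\Pr(Y_{2j-1}<Y_{2l})$ and with $Y_i$ now a product of
independent chi variables having $i+\nu_1,\dots,i+\nu_m$ degrees of freedom.

\end{document}
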